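\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\CSS}{\mathbf{CSS}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ex}{\operatorname{Ex}^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sV}{\mathcal V}
\newcommand{\sM}{\mathcal M}
\newcommand{\sD}{\mathcal D}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Trimble's $n$-categories do not model all weak $n$-categories}
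\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trimble's definition of $n$-category iterates enrichment over the operad of all reparametrizations of paths. Whether it accounts for all weak $n$-categories has been in doubt since it was proposed in 1999. We prove that it does not, for any $n\geq 6$. Reparametrizations that backtrack force a Whitehead product in the configuration space of three points in $\mathbb R^3$ to act trivially. For $n\geq 5$, the same mechanism disproves the based homotopy hypothesis for Trimble $n$-groupoids.

The proofs depend on a strictification theorem for operad pseudoalgebras that preserves products and can therefore be iterated. It also shows that the definition becomes correct in every dimension when the operad is cut down to disjoint embeddings of intervals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and statements of results}

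Strict $n$-categories are obtained by enriching $n$ times. Trimble obtained a weak notion in the same way, parametrizing composition at each stage by the operad $E$ of endpoint preserving maps $[0,1]\to[0,k]$. His is the first of the ten definitions in Leinster's survey \cite{Lein}. It produces a category $\Tr^E_n$ of $n$-categories and strict functors, together with a fundamental $n$-groupoid functor $\Pi_n\colon\Top\to\Tr_n^E$.

There is now a standard against which to measure it, the $\infty$-category $\Cat_{(n,n)}$ of weak $n$-categories \cite{GH,Haug}. Replacing each operadic enrichment by its Segal nerve gives a comparison functor
\[ |-|\colon \Tr^E_n\longrightarrow \Cat_{(n,n)}. \]
The basic question is whether every weak $n$-category can be strictified to one of Trimble's. The answer is no.

\begin{thm}\label{A}
For every $n\geq 6$, there is a weak $n$-category that is not equivalent to $|A|$ for any Trimble $n$-category $A$.
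\end{thm}

The example has one cell in each of the dimensions $0$, $1$, and $2$. Its $3$-cells are the finite configurations of points of three colors in an open cube, and its higher cells are paths and homotopies of configurations. Since the theorem concerns the essential image of $|-|$, it does not depend on a choice of weak functors between Trimble $n$-categories.

Every homotopy $n$-type is in that image, by way of $\Pi_n$. For groupoids the difficulty is the opposite one: there are too many.

\begin{thm}\label{B}
For every $n\geq 5$, there is a Trimble $n$-groupoid $A$ with one object that is not connected to any $\Pi_nK$ by a zigzag of based equivalences. In particular, there is no span of equivalences $A\leftarrow A'\to\Pi_nK$.
\end{thm}

Leinster expected a failure already when $n=3$, because interchange is strict in Trimble's definition \cite{Lein}. Later work pointed the other way. Joyal and Kock \cite{JK} and Cheng and Corner \cite{CC} showed that strict interchange is compatible with arbitrary braidings. Cheng \cite{Cheng} showed that Trimble $n$-categories are the algebras over a contractible globular operad, and Simpson \cite[\S6.4]{Simp} anticipated a comparison with iterated Segal categories. There are positive results for other algebraic models, due to Henry \cite{Henry} and to Chanavat and Hadzihasanovic \cite{CH}, and the homotopy hypothesis for Grothendieck's coherators has been announced in \cite{OAI}. None of these applies to Trimble's theory.

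The cause of the failure turns out not to be strict interchange. As Cheng and Gurski observed \cite{CG}, any contractible operad that acts on paths can take the place of $E$. Let $L$ be the operad of increasing embeddings of intervals with disjoint images.

\begin{thm}\label{C}
For every $n\geq 0$, the comparison functor induces an equivalence of $\infty$-categories $\Tr^L_n[W^{-1}]\simeq\Cat_{(n,n)}$, where $W$ is the class of equivalences. It preserves finite products, and $|\Pi_nK|\simeq\tau_{\leq n}K$ naturally in $K$. Two based objects of $\Tr_n^L$ that are equivalent as based weak $n$-categories are connected by a zigzag of based equivalences.
\end{thm}

Theorem \ref{C} is a step in the proof of Theorem \ref{A}: it turns a hypothetical weak equivalence into strict functors, along which we can transport operations. Its proof uses an analogue of the strictification of Guillou, May, Merling, and Osorno \cite{GMMO}. Following Power \cite{Power} and Lack \cite{Lack}, they strictify a pseudoalgebra over an operad of internal categories by enlarging its objects and pulling back its morphisms. That is, they factor a functor as one that is bijective on objects followed by one that is full and faithful. Their strictification is only oplax monoidal, so it cannot be applied to the hom objects of an enriched category. Our construction can be described by applying the factorization instead to the \emph{parametrizing interval}, viewed as a category internal to spaces, and mapping out of the result. This gives a strictification that preserves products. A second use of the factorization, to control sets of objects, allows it to be iterated.

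The obstruction can be described briefly. An element of $E(1)$ may run forward, back, and forward again. Applied to a $3$-cell $y$, it produces a cell that behaves like $y\,y^{-1}y$, even if $y$ has no inverse. We can move one cell around the first copy of $y$ and, independently, another around the last. This gives a family indexed on $S^2\times S^2$, and no such family of configurations of three points exists.

We construct such families in \S\ref{ops} and deduce Theorems \ref{A} and \ref{B} in \S\ref{counter}. We defer the construction of $|-|$ and the proof of Theorem \ref{C} to \S\ref{strict} and \S\ref{iterate}, which use only \S\ref{prelim}. We do not know whether the bounds on $n$ are sharp, or whether Theorem \ref{B} holds for zigzags that are allowed to change the base object.

\subsection*{Acknowledgements}
Besides the factorization used in \cite{GMMO,Lack,Power}, several ideas are borrowed. Treating Trimble's induction as an operation on categories under $\Top$ is due to Cheng and Leinster \cite{CL}. Configuration spaces are used as degenerate categories with strict interchange in \cite{CC}. Lemma \ref{indep} adapts the support argument for actions of the injection monoid \cite{SS}, and \S\ref{heis} was suggested by the study of monoids in operad algebras in \cite{BFV}. In \S\ref{strict} we use the categories of operators of May and Thomason \cite{MT}, Segal's nerve of a cover \cite{Seg}, and a colimit over cuts like the one in Drinfeld's description of geometric realization \cite{Dr}.

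\section{Categorical preliminaries}\label{prelim}

\subsection{Iterated operadic enrichment}
Spaces are compactly generated and weak Hausdorff, and operads are nonsymmetric. We write $I=[0,1]$, and $K(x,y)$ for the space of paths from $x$ to $y$ in $K$.

\begin{defn}
Let $E(k)$ be the space of maps $f\colon I\to[0,k]$ with $f(0)=0$ and $f(1)=k$. It acts on composable paths by $f(\gamma_1,\dots,\gamma_k)=(\gamma_1\vee\dots\vee\gamma_k)\circ f$, and the same formula makes $E$ an operad.

Let $L(k)$ be the space of tuples $c=(c_1,\dots,c_k)$ of increasing embeddings $I\to I$ with $c_i(1)<c_{i+1}(0)$. Composition of embeddings makes $L$ an operad. Let $\bar c_i\colon I\to I$ be the monotone map such that $\bar c_ic_i=\id$. Then $c\mapsto\sum\bar c_i$ is a map of operads $L\to E$, through which we also view $c$ as a function $I\to[0,k]$.
\end{defn}

We let $O$ denote either operad. Each $O(k)$ is convex, and $O(0)$ is a point.

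\begin{defn}
A \emph{base} is a category $\sV$ with finite products, a subcategory of weak equivalences, and functors $\Pi\colon\Top\to\sV$ and $\pi\colon\sV\to\Set$ that preserve finite products. We require that $\pi$ invert weak equivalences and that $\pi\Pi\cong\pi_0$.
\end{defn}

The categories $\Set$, $\Top$, and $\sSet$ are bases, with $\Pi=\pi_0$, $\id$, and $\Sing$.

\begin{con}
An \emph{$O$-category} $A$ in $\sV$ consists of a set of objects, hom objects $A(x,y)\in\sV$, and maps
\[ \Pi O(k)\times A(x_0,x_1)\times\dots\times A(x_{k-1},x_k)\longrightarrow A(x_0,x_k),\qquad k\geq 0,\]
that satisfy the axioms for an operad action. With strict functors, these form a category $O\sV$. The \emph{homotopy category} $hA$ has hom sets $\pi A(x,y)$. A strict functor is a weak equivalence if it is one on hom objects and is essentially surjective on homotopy categories. Let $\pi A$ be the set of isomorphism classes in $hA$. Let $\Pi K$ have the points of $K$ as objects and hom objects $\Pi(K(x,y))$. Then $O\sV$ is a base.

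Define $\Tr^O_n=O^n\Set$, write $\Pi_n$ for its functor $\Pi$, and call its weak equivalences \emph{equivalences}. The \emph{Trimble $n$-categories} are the objects of $\Tr^E_n$. An object $A$ is an \emph{$n$-groupoid} if $n=0$, or if $hA$ is a groupoid and all $A(x,y)$ are $(n-1)$-groupoids.
\end{con}

Since $O(0)$ is a point, strict functors $*\to A$ correspond to objects of $A$. We call $A$ \emph{based} when one is chosen. Restriction along $L\to E$ gives functors $\Tr^E_n\to\Tr^L_n$ that preserve products and equivalences and commute with $\Pi_n$. We define $|A|$ for $A\in\Tr_n^E$ by applying the nerve of \S\ref{iterate} to its restriction.

\subsection{Equivalences of bases}

\begin{defn}
A \emph{map of bases} is a functor $G$ that preserves finite products and weak equivalences, together with a natural map $\eta\colon\Pi\to G\Pi$. Two maps are \emph{homotopic} if they are connected, through maps of bases, by a zigzag of natural weak equivalences that commute with the maps $\eta$. A map $G$ is an \emph{equivalence of bases} if it has a homotopy inverse, $\eta$ is a weak equivalence, and $\pi G\cong\pi$.
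\end{defn}

Such a map induces an equivalence of $\infty$-categorical localizations. The point of the stronger notion is that it survives enrichment.

\begin{lem}\label{enrich}
A map of bases $G$ with $\pi G\cong\pi$ induces a map of bases $OG$. If $G$ is an equivalence of bases, then so is $OG$.
\end{lem}

\begin{proof}
Apply $G$ to hom objects and let the operad act through $\eta\colon\Pi O\to G\Pi O$. This does not change homotopy categories, so $OG$ preserves weak equivalences and $\pi$. The new $\eta$ is the identity on objects and the old $\eta$ on hom objects. The construction respects composition. A natural weak equivalence that commutes with $\eta$ induces one of the same kind, which is the identity on objects. Finally, if $H$ is homotopy inverse to $G$, then $\pi H\cong\pi GH\cong\pi$, and every functor in the two homotopies also preserves $\pi$. Thus the construction applies to all of them.
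\end{proof}

\section{Operations in Trimble categories}\label{ops}

\subsection{The three compositions of $3$-cells}
Let $n\geq 3$ and let $A\in\Tr^O_n$ be based at $a$. Then $\Omega A=A(a,a)$ is based at the identity of $a$. Iterating, we obtain $B=\Omega^3A\in\Tr^O_{n-3}$. It is functorial in based strict functors, and $\Omega^3$ preserves equivalences.

Fix $m\leq 3$ and a nonempty compact metric space $U$. By an \emph{element} we mean a strict functor $\Pi_{n-3}U\times B^m\to B$. The projections are elements $x_1,\dots,x_m$, and the base object gives an element $e$. The composition maps of $\Omega^2A$, $\Omega A$, and $A$, restricted to iterated hom objects, give three kinds of operations on elements.
\begin{itemize}
\item $f(X_1,\dots,X_k)$, for a map $f\colon U\to O(k)$.
\item $g[X_1,\dots,X_k]$, for a map $g\colon U\times I\to O(k)$. We require $g(u,t)$ to be independent of $u$ when $t=0$ and when $t=1$.
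\item $d\{X_1,\dots,X_k\}$, for a map $d\colon U\times I\times I\to O(k)$. We require $d(u,r,t)$ to be independent of $u$ when $t=0$ and when $t=1$, and to be constant on each of the faces $r=0$ and $r=1$.
\end{itemize}
We refer to these requirements as the \emph{boundary conditions}, and we think of $t$ as time.

Each kind of operation is an action for the pointwise operad composition of parameters, with nullary value $e$. In particular,
\[ f(e,\dots,e)=g[e,\dots,e]=d\{e,\dots,e\}=e. \]
Since the composition maps of $\Omega A$ and $A$ are strict functors, we also have interchange laws. For an $l\times k$ matrix of elements with rows $X_j$ and columns $X^i$, they read
\begin{align}
f(g_1[X_1],\dots,g_l[X_l])&=f(g_1,\dots,g_l)\,[f(X^1),\dots,f(X^k)],\label{fg}\\
f(d_1\{X_1\},\dots,d_l\{X_l\})&=f(d_1,\dots,d_l)\,\{f(X^1),\dots,f(X^k)\},\label{fd}\\
g[d_1\{X_1\},\dots,d_l\{X_l\}]&=g[d_1,\dots,d_l]\,\{g[X^1],\dots,g[X^k]\}.\label{gd}
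\end{align}
Here $f$ concatenates parameters as paths in $t$, and $g(u,t)$ concatenates them as paths in $r$. The laws hold whenever these paths are composable.

\begin{rem}\label{deloop}
Conversely, suppose that a space $Y$ has continuous operations of these three kinds that satisfy these laws. This is exactly an object of $O^3\Top$ with one cell in each of the dimensions $0$, $1$, and $2$. Applying $\Pi_{n-3}$ to $Y$ gives $A_Y\in\Tr^O_n$ with $\Omega^3A_Y=\Pi_{n-3}Y$.
\end{rem}

\subsection{Supports}
We treat the second and third kinds of operation together, writing $\star$ for either one and $Z$ for $U\times I$ or $U\times I^2$. The \emph{boundary} of $Z$ is $U\times\partial I$ or $U\times\partial I^2$.

\begin{defn}
A closed subset $K\subset Z$ that misses the boundary \emph{supports} an element $X$ if there is a map $\kappa\colon Z\to I$, equal to $1$ off $K$, such that $(\gamma\circ\kappa)\star X=X$ for every path $\gamma$ in $L(1)$ that starts at the identity.
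\end{defn}

Measure position in $I$ from its midpoint, in units of $1/1000$. For $|p|\leq 100$, let $\la p\ra\in L(1)$ be the affine embedding onto the interval of unit length centered at $p$. A \emph{placement} is a map $P=(P_1,\dots,P_k)\colon Z\to[-100,100]^k$ that satisfies the boundary conditions and has $P_i+1<P_{i+1}$. It determines a parameter $\la P\ra$ with values in $L(k)$.

\begin{lem}\label{indep}
Suppose that $K_i$ supports $X_i$, and let $P$ and $P'$ be placements such that $P_i=P_i'$ on $K_i$ for each $i$. Then $\la P\ra\star(X_1,\dots,X_k)=\la P'\ra\star(X_1,\dots,X_k)$.
\end{lem}

\begin{proof}
Comparing both with their coordinatewise maximum, we may assume that $P\leq P'$. Changing one coordinate at a time, starting with the last, we may assume that they differ only in the $i$th. Let $c\colon Z\to L(1)$ agree with $\la P_i\ra$ on $[0,1/3]$, agree with $\la P'_i\ra$ on $[2/3,1]$, and be affine in between. Its image misses the other intervals, and $c=\la P_i\ra=\la P_i'\ra$ on $K_i$.

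Let $\gamma$ and $\gamma'$ be the linear paths from the identity to the affine embeddings onto $[0,1/3]$ and $[2/3,1]$. With $\kappa$ as in the definition of support,
\[ \la P_i\ra\circ(\gamma\kappa)=c\circ(\gamma\kappa)\quad\text{and}\quad \la P'_i\ra\circ(\gamma'\kappa)=c\circ(\gamma'\kappa) \]
on all of $Z$. Since $\gamma\kappa$ and $\gamma'\kappa$ fix $X_i$, we can replace $\la P_i\ra$ by $c$ and then by $\la P'_i\ra$ without changing the result.
\end{proof}

We shall need functions on $Z$ that agree with given functions on closed sets $K_i$ and satisfy strict linear inequalities. If such conditions can be met at each point, then they can be met near each point. They are convex, so a partition of unity meets them globally, by functions that are constant near the boundary. We use this without further comment.

Fix $b\in L(3)$, and let $\sigma\colon[0,3]\to I$ be a map that is $0$ on $[1,2]$ and $1$ off $[1/2,5/2]$. Given maps $f_i\colon U\to O(3)$ and $q_i\colon U\to[-10,10]$, define
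\begin{align*}
T_i&=\{(u,t) : 1/2\leq f_i(u)(t)\leq 5/2\},\\
K_i&=\{(u,r,t) : (u,t)\in T_i,\ r\in\operatorname{im}\la q_i(u)\ra\},\\
W_i&=f_i(e,b[e,x_i,e],e),\qquad X_i=\la Q_i\ra[W_i],
\end{align*}
where $Q_i$ is a placement on $U\times I$ that agrees with $q_i$ on $T_i$.

\begin{lem}\label{supp}
The set $T_i$ supports $W_i$. The element $X_i$ is independent of the choice of $Q_i$, and $K_i$ supports it.
\end{lem}

\begin{proof}
We drop the subscript. Let $\gamma$ start at the identity, and let $\gamma_1,\gamma_2,\gamma_3$ be the restrictions of $\gamma\sigma$ to the unit subintervals of $[0,3]$. Then $\gamma_2$ is constant at the identity and $\gamma\sigma f=f(\gamma_1,\gamma_2,\gamma_3)$. By \eqref{fg},
\[ (\gamma\sigma f)[W]=f\big(\gamma_1[e],\,b[e,x,e],\,\gamma_3[e]\big)=W. \]
Thus $T$ supports $W$, and Lemma \ref{indep} shows that $X$ is well defined.

Let $\kappa(u,r,t)=\max(\sigma b(r),\sigma f(u)(t))$. Then $\gamma\kappa=f(d_1,d_2,d_3)$, where $d_j(r,t)=\gamma\max(\sigma b(r),\sigma(j-1+t))$. Here $d_2=b[\gamma_1,\gamma_2,\gamma_3]$, the $\gamma_j$ now being paths in $r$. By \eqref{gd}, $d_2$ fixes $b[e,x,e]$. By \eqref{fd}, $\gamma\kappa$ fixes $W$. By \eqref{gd} again, $\la Q\ra[\gamma\kappa]$ fixes $X$. This parameter is $\gamma\kappa'$, where $\kappa'=\la Q\ra[\kappa]$ is equal to $1$ off $K$.
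\end{proof}

When $O=L$, the fibers of $T_i$ over $U$ are intervals. When $O=E$, they can be disconnected. All of the difference between the two theories that we use lies in this fact.

\subsection{Layouts}

\begin{defn}
A \emph{layout} on $U$ consists of maps $f_i\colon U\to O(3)$ and $p_i,q_i\colon U\to[-10,10]$ for $1\leq i\leq m$. It is \emph{monotone} if the $f_i$ are given by maps to $L(3)$. Two indices $i$ and $j$ are \emph{apart} if $T_i\cap T_j=\emptyset$, or $q_i+4\leq q_j$ on all of $U$, or $q_j+4\leq q_i$ on all of $U$. A linear order on the indices is \emph{admissible} if $p_i+4\leq p_j$ on all of $U$ whenever $i$ precedes $j$ and is not apart from it.
\end{defn}

If $i$ and $j$ are apart, then $K_i\cap K_j=\emptyset$. Since $m\leq 3$, for each admissible order there is therefore a placement $P$ on $U\times I^2$, increasing in that order, with $P_i=p_i$ on $K_i$. Apply $\la P\ra\{-\}$ to the $X_i$, taken in that order, and call the result the \emph{value} of the layout. By Lemmas \ref{indep} and \ref{supp}, it does not depend on $P$.

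\begin{prop}\label{value}
The value does not depend on the admissible order.
\end{prop}

\begin{proof}
Two admissible orders agree on all pairs that are not apart. They are therefore connected, through admissible orders, by transpositions of adjacent indices $i$ and $j$ that are apart. Consider one such transposition. After possibly exchanging the names $i$ and $j$, we can choose $Q_i$ and $Q_j$ with $Q_i+1<Q_j$ everywhere. Let $g\colon U\times I\to L(3)$ consist of $\la Q_i\ra$, the middle third of the gap that follows it, and $\la Q_j\ra$. Then $X_i=g[W_i,e,e]$ and $X_j=g[e,e,W_j]$.

For $\epsilon=\pm1$ and $s\in I$, place unit intervals labelled $i$ and $j$ in $[-5/2,5/2]$, with centers $-2\epsilon s$ and $2\epsilon(1-s)$. After rescaling, this is a path $\beta_\epsilon$ in $L(2)$, in which $i$ comes first if $\epsilon=1$ and second if $\epsilon=-1$. Let $d_\epsilon=g[\beta_\epsilon(0),\beta_\epsilon,\beta_\epsilon(1)]$, and let $c\in L(1)$ be the middle fifth. By \eqref{gd},
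\[ d_1\{X_i,X_j\}=g\big[c\{W_i\},\,e,\,c\{W_j\}\big]=d_{-1}\{X_j,X_i\}. \]

Now choose a function $R$ on $U\times I^2$ that equals $p_i$ on $K_i$ and $p_j$ on $K_j$. If there is a third index $k$, it lies on the same side of $i$ as of $j$, and we choose $R$ together with a function $P_k$ that equals $p_k$ on $K_k$ and stays more than $3$ units to that side of $R$. Insert the displayed element into the interval of length $5$ centered at $R$, and insert $X_k$ into $\la P_k\ra$. For either $\epsilon$, the composite parameter comes from a placement whose $i$th coordinate is $p_i$ on $K_i$ and whose $j$th coordinate is $p_j$ on $K_j$. The result is thus the value for both orders.
\end{proof}

It follows that values are compatible with restriction to closed subsets of $U$. Write $\|B\|$ for the maximal $\infty$-groupoid in $|B|$.

\begin{con}\label{theta}
Let $\Sigma$ be a finite regular CW complex with a layout whose restriction to each closed cell has an admissible order. The values on the cells $U$ are compatible strict functors $\Pi_{n-3}U\times B^m\to B$. Apply $\|-\|$, use the natural maps $U\to\|\Pi_{n-3}U\|$ of Theorem \ref{C}, and take the homotopy colimit over the cells. This gives a map
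\[ \Theta\colon\Sigma\times\|B\|^m\longrightarrow\|B\|. \]
It is natural in based strict functors and compatible with restriction to subcomplexes. For a monotone layout, it depends only on the restriction of $A$ to $\Tr^L_n$. If $A=A_Y$, or if $A=\Pi_nK$ and $Y=\Omega^3K$, it is the $(n-3)$-truncation of the continuous map $\Sigma\times Y^m\to Y$ given by the same formulas.
\end{con}

\section{The counterexamples}\label{counter}

\subsection{A weak $n$-category that is not a Trimble $n$-category}
Let $Y$ be the space of finite subsets of $(0,1)^3$ whose points are colored by $\{1,2,3\}$, topologized as a disjoint union of configuration spaces. For $O=L$, we define each of the three operations by moving the points of each input and taking the union. A point $(p,r,t)$ of the $i$th input is moved by $f$, $g$, and $d$ to
\[ (p,\,r,\,f_i(t)),\qquad (p,\,g(t)_i(r),\,t),\qquad\text{and}\qquad (d(r,t)_i(p),\,r,\,t), \]
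where the subscript selects the $i$th embedding. The interchange laws hold because a concatenated path satisfies $c(\gamma_1,\dots,\gamma_l)\circ c_j=\gamma_j$. Remark \ref{deloop} gives $A_Y\in\Tr^L_n$, and our example is $|A_Y|$.

Let $F\subset Y$ be the component with one point of each color. It is simply connected, and $\pi_2F\cong\mathbb Z^3$ by means of the three maps $F\to S^2$ that record the direction between two of the points. Let $t_{12},t_{23},t_{13}$ be the corresponding basis.

\begin{lem}\label{white}
The Whitehead product $[t_{12},t_{23}]\in\pi_3F$ is nonzero.
\end{lem}

\begin{proof}
Forgetting the second point is a fibration with a section \cite{FN}. Its fiber is equivalent to $S^2\vee S^2$, and the two spheres represent $\pm t_{12}$ and $\pm t_{23}$. Their product is nonzero in $\pi_3(S^2\vee S^2)$, which injects into $\pi_3F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
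Suppose that $A\in\Tr_n^E$ and $|A|\simeq|A_Y|$. Choose any base object of $A$. By Theorem \ref{C}, the restriction of $A$ is connected to $A_Y$ by based equivalences in $\Tr^L_n$. We obtain an equivalence $\|B\|\simeq\tau_{\leq n-3}Y$ that commutes with $\Theta$ for all monotone layouts. We evaluate every $\Theta$ on the three inputs that correspond to a single point, of color $1$, $2$, or $3$, at the center of the cube.

Let $\delta=1/100$, and let $f^\theta\in L(3)$ be $b$ rescaled into $[\theta-\delta,\theta+\delta]$. Let $S$ be the boundary of $[-4,4]^3$, with the faces of the cube as cells. Define a layout at $(a,a')\in S\times S$ by
\[
\begin{array}{ll}
(p_1,q_1)=(a_1,a_2), & f_1=f^{1/4+\delta a_3},\\[2pt]
(p_2,q_2)=(0,0), & f_2=f^{1/4}-f^{1/2}+f^{3/4},\\[2pt]
(p_3,q_3)=(a_1',a'_2),\qquad & f_3=f^{3/4+\delta a_3'}.
\end{array}
\]
The function $f_2\in E(3)$ runs from $0$ to $3$, back to $0$, and to $3$ again. Thus $T_2$ lies within $\delta$ of the times $1/4$, $1/2$, and $3/4$.

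The indices $1$ and $3$ are apart on every cell. The indices $1$ and $2$ are apart where $a_2=\pm4$ and where $a_3=\pm4$, and on the remaining faces $p_1-p_2=\pm4$. The same holds for $3$ and $2$. Any orderings of the pairs $\{1,2\}$ and $\{2,3\}$ extend to a linear order, so every cell has an admissible order. Construction \ref{theta} gives
\[ \Theta\colon S\times S\longrightarrow\tau_{\leq n-3}Y. \]

Restrict to $a'=(0,0,4)$, subdividing $S$ to make this point a vertex. Deform $f_2$ to $f^{1/4}$ through the functions $f^{1/4}-\lambda(f^{1/2}-f^{3/4})\in E(3)$. This changes $T_2$ only at times in $[1/2-\delta,3/4+\delta]$, which $T_1$ and $T_3$ avoid. We thus have a layout on $S\times I$ with an admissible order on each cell. It gives a homotopy from the restriction of $\Theta$ to the map of a monotone layout, and that map can be computed in $Y$. There the first point traverses the boundary of a small box centered at the second, while the third stays far away. So the restriction lands in $\tau_{\leq n-3}F$ and represents $\pm t_{12}$.

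Similarly, restricting to $a=(0,0,-4)$ and deforming $f_2$ through $\lambda(f^{1/4}-f^{1/2})+f^{3/4}$, we find that the other axis represents $\pm t_{23}$. Since $\Theta$ is defined on the product, $[t_{12},t_{23}]$ vanishes in $\pi_3\tau_{\leq n-3}F$. As $n\geq6$, this contradicts Lemma \ref{white}.
\end{proof}

\subsection{A Trimble $n$-groupoid that is not a fundamental groupoid}\label{heis}
The homotopy classes of paths from $(0,0)$ to $(3,3)$ in the boundary of $[0,3]^2$ are indexed by the integers. Choose representatives $w_k$ and view them as pairs $(f_1,f_2)\in E(3)^2$. For these pairs $T_1\cap T_2=\emptyset$. Let $\Sigma\cong S^2$ be the boundary of $[-4,4]^2\times I$. For $k\neq0$, define a layout at $(p,q,\lambda)\in\Sigma$ by
\[ (p_1,q_1)=(p,q),\qquad (p_2,q_2)=(0,0),\qquad (f_1,f_2)=(1-\lambda)w_0+\lambda w_k. \]
The order $(1,2)$ is admissible on the face $p=-4$, and $(2,1)$ is admissible on the other faces. For $x,y\in\|B\|$, the image of the fundamental class under $\Theta(-,x,y)$ is a class
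\[ \theta_k(x,y)\in H_2(\|B\|). \]
Call a based Trimble $n$-groupoid \emph{tame} if, for each $x$ and $y$, these classes span a finitely generated group. This property is invariant under based equivalences.

Every $\Pi_nK$ is tame at every base point. Indeed, $x$ and $y$ define a map $S^3\vee S^3\to K$. By naturality, all $\theta_k(x,y)$ come from $H_2$ of one component of $\Omega^3(S^3\vee S^3)$, which is finitely generated by Serre's theorem.

\begin{proof}[Proof of Theorem \ref{B}]
A span can be based by choosing an object of $A'$, so it suffices to construct a groupoid with one object that is not tame.

Collapse each of the edges $t=0$ and $t=1$ of the square $I^2$ to a point. Let $M$ be the space of self-maps of the quotient that have the form
\[ u(r,t)=(g_t(r),h(t)), \]
where $h\in E(1)$ and $g$ is a path in $E(1)$. It is a path connected metrizable monoid under $uv=v\circ u$. Let $C_+\subset M^2$ be the closed set of pairs $(u,u')$ such that
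\[ h(t)(1-h(t))(1-g_t(r))\cdot h'(t)(1-h'(t))\,g'_t(r)=0\quad\text{for all } r,t. \]
Let $C_-$ be its transpose and let $C=C_+\cup C_-$. If $(u,u')\in C$, then $(wuv,wu'v')\in C$ for all $w,v,v'\in M$.

Write $\mathbb Z[-]$ and $\tilde{\mathbb Z}[-]$ for the free topological abelian group on a space and on a based space. There is a continuous bilinear map $\otimes\colon\mathbb Z[M]\times\mathbb Z[M]\to\tilde{\mathbb Z}[M^2/C]$, and $\tilde{\mathbb Z}[S^2]$ is a $K(\mathbb Z,2)$ \cite{McC}. Define a topological group by
\[ G=\mathbb Z[M]\times\mathbb Z[M]\times\tilde{\mathbb Z}[M^2/C], \]
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\otimes y'). \]
Left multiplication makes $M$ act on $G$ by homomorphisms, and the subgroups $uG$ and $u'G$ commute when $(u,u')\in C$.

For $f\in E(k)$, put $f^{(i)}=\min(1,\max(0,f-i+1))$. For such an $f$ and for a path $g$ in $E(k)$, define elements of $M$ by $u_i(f)(r,t)=(r,f^{(i)}(t))$ and $u_i(g)(r,t)=(g_t^{(i)}(r),t)$. Set
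\[ f(x_1,\dots,x_k)=\prod_i u_i(f)x_i,\quad g[x_1,\dots,x_k]=\prod_i u_i(g)x_i,\quad d\{x_1,\dots,x_k\}=\prod_i x_i. \]
These are operad actions. Since $(u_i,u_j)\in C_+$ for $i<j$, the first two operations are homomorphisms $G^k\to G$, which gives \eqref{fd} and \eqref{gd}. It also gives \eqref{fg}, in view of the identity $u_j(f)\,u_i(g_j)=u_i(f(g_1,\dots,g_l))\,u_j(f)$. That identity is clear at times when $0<f^{(j)}(t)<1$, and it holds at all other times because of the collapsed edges. We obtain $A_G\in\Tr^E_n$. It is an $n$-groupoid since $G$ is a group and $M$ is path connected.

We compute $\theta_k(x,y)$ for $x=(1,0,0)$ and $y=(0,1,0)$. We have $X_1=ux$ and $X_2=u'y$ for a map $(u,u')\colon\Sigma\to M^2$ with $(h,h')=(f_1^{(2)},f_2^{(2)})$. The third coordinate of $\Theta$ is $u\otimes u'$ on the square face $p=-4$ and is zero elsewhere. The edge $q=-4$ of that face maps to $C_+$, the edge $q=4$ maps to $C_-$, and the edges $\lambda=0,1$ map to $C_+\cap C_-$.

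For any pair in $C_+\cap C_-$, the path $(h,h')$ stays in $\partial I^2$. Otherwise, for some $t$, the path $(g_t,g'_t)$ from $(0,0)$ to $(1,1)$ would take only those two values. The homotopy class of $(h,h')$ is a locally constant function $C_+\cap C_-\to\mathbb Z$, equal to $0$ on the edge $\lambda=0$ and to $k$ on the edge $\lambda=1$.

For $j\neq0$, send the part of $C_+\cap C_-$ of class $j$ to $-1\in S^1$ and the rest to $1$. By Tietze's theorem, this extends to maps from $C_+$ and $C_-$ to the upper and lower semicircles, and then to a map $(M^2,C)\to(D^2,S^1)$. We get a map $G\to\tilde{\mathbb Z}[D^2/S^1]$, which factors through $\tau_{\leq n-3}G$ since $n\geq5$. Its value on $\theta_k(x,y)$ is the degree on the boundary of our square face, which is $\pm1$ if $j=k$ and $0$ otherwise. The classes $\theta_k(x,y)$ are therefore linearly independent, and $A_G$ is not tame.
\end{proof}

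\section{The strictification theorem}\label{strict}

\subsection{The statement of the theorem}
A \emph{simplicial space} is a functor $\Delta^{op}\to\sSet$. We view simplicial sets as constant simplicial spaces. We write $\Delta[p]$ and $\mathcal E[m]$ for the levelwise discrete nerves of $[p]$ and of the chaotic category on $\{0,\dots,m\}$.

Let $\CSS$ be the category of simplicial spaces that are levelwise equivalent to complete Segal spaces. It is a base, with the levelwise weak equivalences, $\Pi=\Sing$, and $\pi X=\pi_0X_0$. Its objects play the role of pseudoalgebras.

\begin{thm}\label{main}
There is an equivalence of bases $N\colon L\sSet\to\CSS$ such that the homotopy category and mapping spaces of $NA$ are naturally equivalent to $hA$ and the $A(x,y)$.
\end{thm}

We use the following standard results.
\begin{enumerate}
\item[(a)] The localization of $\CSS$ is $\Cat_\infty$. If $X$ is a Reedy fibrant complete Segal space and a simplicial space $J$ generates the $\infty$-category $\sJ$, then $X^J$ is a complete Segal space that models $\Fun(\sJ,X)$. The completion of a Segal space $X$ is $[p]\mapsto\operatorname{hocolim}_m\mathbb R\!\Map(\Delta[p]\times\mathcal E[m],X)$, and it has the same mapping spaces and homotopy category \cite[\S7, \S14]{Rezk}.
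\item[(b)] The completed nerve induces an equivalence from the localization of simplicial categories to $\Cat_\infty$ \cite{Berg}.
\item[(c)] Initial functors, which are the duals of cofinal ones, are left orthogonal to left fibrations. They are closed under composition, cobase change, colimits, and products with $[1]$. If $f$ and $gf$ are initial, then so is $g$ \cite[\S4.1.1]{HTT}.
\end{enumerate}

\subsection{The construction of the functors $N$ and $\St$}
We first need a fibrant replacement that preserves products.

\begin{con}\label{fib}
Let $y(p,m)=\Delta[p]\times\Delta^m$. Choose a cofibrant replacement $\Gamma\to y$ in the projective model structure on functors $\Delta\times\Delta\times\Delta^{op}\to\sSet$. Define
\[ \{\Gamma,X\}_{p,m}=\operatorname{Hom}(\Gamma(p,m),X)\quad\text{and}\quad X^f=\{\Gamma,\Ex X\}. \]
The left adjoint of $\{\Gamma,-\}$ takes monomorphisms to projective cofibrations, as one checks on the cells of $\Gamma$. Its map to the identity is a levelwise equivalence on representables, and hence on all objects by induction on skeleta. It is therefore left Quillen from the Reedy to the projective model structure. It follows that $X^f$ is Reedy fibrant and that the natural map $X\to X^f$ is a levelwise equivalence.
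\end{con}

In constructing $N$, we assume that the hom objects of $A\in L\sSet$ are Kan complexes. In general we first apply $\Ex$ to them, which is a map of bases homotopic to the identity. A \emph{right $A$-module} $V$ consists of Kan complexes $V(y)$ with associative and unital actions
\[ \Sing L(l)\times V(y_1)\times A(y_1,y_2)\times\dots\times A(y_{l-1},y_l)\longrightarrow V(y_l),\qquad l\geq1. \]

\begin{con}\label{nerve}
Let $\sO$ be the simplicial category with objects $[p]$ and
\[ \sO([p],[q])=\coprod_{\phi\colon[q]\to[p]}\ \prod_{i=0}^q\Sing L(\phi(i)-\phi(i-1)), \]
where $\phi(-1)=-1$ and composition is induced by that of $L$. The projection $\sO\to\Delta^{op}$ is a weak equivalence, so $\sO$-diagrams with the projective model structure present simplicial spaces \cite{DK}. A right module gives an $\sO$-diagram
\[ D(V,A)_q=\coprod V(y_0)\times A(y_0,y_1)\times\dots\times A(y_{q-1},y_q), \]
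and this presents a Segal space.

Let $A^m\subset\Pi|\Delta^m|$ be the full subcategory on the vertices. Let $V^m(j)$ be the pullback to $\Delta^m\subset\Sing|\Delta^m|$, along the initial point, of the singular complex of the space of paths that end at $j$. Put $Z_m=D(V^m,A^m)$. This is cosimplicial in $m$, it maps to the constant diagram $\Delta^m$, and it maps by a levelwise equivalence to $\mathcal E[m]$. Let $Q(p,m)$ be a functorial cofibrant replacement of $\Delta[p]\times Z_m$, and define
\[ N(V,A)_{p,m}=\operatorname{Hom}\big(Q(p,m)\times\Delta^m,\,D(V,A)\big),\qquad NA=N(*,A). \]
\end{con}

These functors preserve products, and by (a) they model completion. Thus $NA$ has the stated homotopy category and mapping spaces. In $N(V,A)$, the mapping space from $(y,v)$ to $(z,w)$ is the homotopy fiber over $w$ of the map $A(y,z)\to V(z)$ given by acting on $v$. Thus $N(V,A)\to NA$ models the left fibration with fibers $V(y)$.

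A map $Z_m\to D(V,A)$ determines an element of $N(V,A)_{p,m}$ for all $p$. Since $Z_0=*$, each object of $A$ determines a vertex of $NA$, which we call by the same name. A singular simplex $|\Delta^m|\to K$ determines $Z_m\to D(*,\Pi K)$, and this defines $\eta\colon\Sing K\to N\Pi K$.

We turn to strictification. Let $T$ be a topological simplex. A \emph{cut} $\lambda$ is a pair of continuous functions $0<a<b<1$ on $T$. It gives a cover of $I\times T$ by the open sets $U^0_\lambda=\{t<b\}$ and $U^1_\lambda=\{t>a\}$. For a finite set $\Lambda$ of cuts and $\epsilon\in\{0,1\}^\Lambda$, let $U_\epsilon=\bigcap_\lambda U_\lambda^{\epsilon(\lambda)}$.

\begin{defn}
Regard spaces as categories internal to $\Top$ with only identity morphisms. Factor the internal functor
\[ \coprod_\epsilon U_\epsilon\longrightarrow(I\times T)\times\{0<1\}^\Lambda \]
as a functor that is bijective on objects followed by one that is full and faithful, as in \cite[\S4]{GMMO}. Let $J=J(T,\Lambda)$ be the levelwise singular complex of the nerve of the intermediate category. Explicitly,
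\[ J_p=\coprod_{\epsilon_0\leq\dots\leq\epsilon_p}\Sing(U_{\epsilon_0}\cap\dots\cap U_{\epsilon_p}). \]
For $V\subset I\times T$, let $J_V$ be the part of $J$ over $V$. The parts over $0\times T$ and $1\times T$ are copies of $\Sing T$, which we call $\partial_0J$ and $\partial_1J$.
\end{defn}

\begin{con}\label{St}
For $X\in\CSS$, the objects of $\St X$ are the vertices of $X_0$. Let $P^{T,\Lambda}(x,y)\subset(X^f)^J$ be the simplicial space of maps that are constant at $x$ on $\partial_0J$ and at $y$ on $\partial_1J$. Define $\St X(x,y)$ to be the diagonal of the trisimplicial set
\[ [m]\longmapsto\operatorname*{colim}_\Lambda P^{|\Delta^m|,\Lambda}(x,y). \]
The colimit is taken along the projections that forget cuts, and the simplicial operators act by pulling cuts back.

To define composition, let $c\colon T\to L(k)$ with $k\geq1$, and let $\phi_i\in P^{T,\Lambda_i}(x_{i-1},x_i)$. Let $\Lambda$ contain the images under $c_i$ of the cuts in $\Lambda_i$, and the cuts $(c_i(1),c_{i+1}(0))$. Then $\bar c_i$ induces a map $J(T,\Lambda)\to J(T,\Lambda_i)$. Let
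\[ W_i=\{c_{i-1}(1)<t<c_{i+1}(0)\}, \]
omitting the first inequality if $i=1$ and the second if $i=k$. The cuts in the gaps ensure that $J$ is the union of the $J_{W_i}$. Define $c(\phi_1,\dots,\phi_k)$ to be $\phi_i\bar c_i$ on $J_{W_i}$. Only consecutive $W_i$ meet, and over $W_i\cap W_{i+1}$ both maps are constant at $x_i$. The nullary composite is the constant map.

For associativity, both composites are $\phi_{ij}\bar d_{ij}\bar c_i$ over the region between the two neighbors of the interval $c_id_{ij}$, and these regions cover $J$ when $\Lambda$ is large. Finally, a map $T\to K(x,y)$ gives a map $J(T,\emptyset)=\Sing(I\times T)\to\Sing K$. This defines a strict functor $\eta\colon\Pi K\to\St(\Sing K)$.
\end{con}

Since the colimit is filtered, $\St$ preserves finite products. It takes a weak equivalence to a weak equivalence on hom objects. The hom objects of $\St(\Delta^1)$ are thus contractible, so the two ends of an edge of $X_0$ are isomorphic in $h\St X$. Hence $\St$ preserves weak equivalences and is a map of bases.

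\subsection{The proof of the theorem}
We first show that $J$ behaves like an interval. Let $\sJ_V$ and $\sJ$ be the $\infty$-categories generated by $J_V$ and $J$.

\begin{lem}\label{initial}
The inclusion of $\partial_0J$ in $\sJ$ is initial, and that of $\partial_1J$ is cofinal.
\end{lem}

\begin{proof}
By symmetry, it suffices to prove the first statement. Call an inclusion $V\subset V'$ of open subsets of $I\times T$ \emph{forward} if, over each point of $T$, either both fibers are empty or that of $V'$ is an interval and that of $V$ is a nonempty initial segment of it. We show by induction on $\Lambda$ that $\sJ_V\to\sJ_{V'}$ is then initial. The lemma follows on taking $V$ to be a thin collar of $0\times T$ and $V'=I\times T$.

If $\Lambda$ is empty, the inclusion is a homotopy equivalence, since both sets deform fiberwise onto a section of $V$ over its image in $T$. Otherwise, remove a cut $(U^0,U^1)$ from $\Lambda$ and write $J'$ for the construction on the remaining cuts. Then $J_V$ is the double mapping cylinder
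\[ J'_{V\cap U^0}\ \cup\ \big(J'_{V\cap U^0\cap U^1}\times\Delta[1]\big)\ \cup\ J'_{V\cap U^1}. \]
If $V'\subset U^0$, then $\sJ'_V\to\sJ_V$ and $\sJ'_{V'}\to\sJ_{V'}$ are initial, being cobase changes of inclusions of the zero end of a cylinder. The claim follows by induction and cancellation. If $V'\subset U^1$, then $J_V$ is the pushout of $J'_{V\cap U^0}\times\Delta[1]$ and $J'_V$ along $J'_{V\cap U^0}$. The inclusion $V\cap U^0\subset V'\cap U^0$ is forward, so our functor is a colimit of initial functors.

In general, put $V''=V\cup(V'\cap U^0)$. By excision in each simplicial degree, $V\mapsto\sJ_V$ takes unions of two open sets to pushouts. Thus the functors induced by $V\subset V''$ and $V''\subset V'$ are cobase changes of those induced by
\[ V\cap U^0\subset V'\cap U^0\quad\text{and}\quad V''\cap U^1\subset V'\cap U^1. \]
Both of these are forward, the second because an interval that meets $U^0$ and $U^1$ meets their intersection. They fall under the cases already treated.
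\end{proof}

Since $T$ is contractible, $\sJ$ has an initial object $0$ and a terminal object $1$.

\begin{lem}\label{contr}
Let $\Lambda$ be nonempty. If $\mathcal Y$ is an $\infty$-category with an initial object $e$ and $a\in\mathcal Y$, then the fiber of $\Fun(\sJ,\mathcal Y)\to\mathcal Y\times\mathcal Y$ over $(e,a)$ is weakly contractible.
\end{lem}

\begin{proof}
The fiber is the $\infty$-category of functors $\phi\colon\sJ\to\mathcal Y_{/a}$ that preserve initial and terminal objects. A cut gives a functor $\sJ\to[1]$ that separates $0$ and $1$. Let $q\phi$ be the left Kan extension of the restriction of $\phi$ to the fiber over $1$. It agrees with $\phi$ on that fiber and takes initial values on the other. If $\top$ is the terminal functor, the natural maps $\phi\leftarrow q\phi\to q\top$ give a contraction.
\end{proof}

To compare $A$ with $\St NA$ by strict functors, we need representable modules on which $A$ also acts strictly from the left.

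\begin{con}\label{bimod}
Let $H$ be the contractible space of pairs $(i,j)$ of increasing embeddings $I\to\mathbb R$ with $i(1)<j(0)$, modulo increasing affine maps of $\mathbb R$. Let $i\vee j$ be the affine embedding onto $[i(0),j(1)]$. For a tuple of embeddings in that interval, write $\lfloor i_1,\dots,i_k\rfloor\in L(k)$ for the result of composing with $(i\vee j)^{-1}$. Let $V_x(y)=\Map(\Sing H,A(x,y))$, and define
\begin{align*}
d(v,b_2,\dots,b_l)(i,j)&=\lfloor i\vee jd_1,\,jd_2,\dots,jd_l\rfloor\,\big(v(i,jd_1),b_2,\dots,b_l\big),\\
c(a_1,\dots,a_{k-1},v)(i,j)&=\lfloor ic_1,\dots,ic_{k-1},\,ic_k\vee j\rfloor\,\big(a_1,\dots,a_{k-1},v(ic_k,j)\big),\\
(\iota a)(i,j)&=\lfloor i\rfloor(a).
\end{align*}
By the operad axioms in $A$, the first formula makes $V_x$ a right module and the second is an associative and unital left action. The two actions commute: either composite inserts the $a$'s, $v(ic_k,jd_1)$, and the $b$'s into the same intervals. The map $\iota\colon A(x,y)\to V_x(y)$ is a weak equivalence, it commutes with the left action, and its image is fixed by the right action of identity morphisms.

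Put $Y_x=N(V_x,A)$. Using the maps $Z_m\to\Delta^m$, we obtain a left action of $A$ on the $Y_x$ over $NA$, together with equivariant maps $\iota\colon A(x,y)\to Y_x$ that identify $A(x,y)$ with the homotopy fiber over $y$. Let $e_x\in Y_x$ be the image of the identity of $x$. Acting on it gives a weak equivalence $A(x,y)\to V_x(y)$, so $e_x$ is an initial object.
\end{con}

\begin{lem}\label{paths}
Let $A=\Pi K$, and let $P_xK$ be the space of paths that start at $x$. There are natural maps $\xi\colon\Sing P_xK\to Y_x$ that cover $\eta$ via the endpoint, commute with the left action, and restrict to $\iota$ on $\Sing K(x,y)$. Moreover, $\eta\colon\Sing K\to N\Pi K$ is a weak equivalence.
\end{lem}

\begin{proof}
For composable paths, put $\beta(\gamma,\delta)(i,j)=\lfloor i,j\rfloor(\gamma,\delta)$. This commutes with the left action on $\gamma$ and the right action on $\delta$, and it is $\iota\gamma$ when $\delta$ is constant. Let $\gamma\colon|\Delta^m|\to P_xK$ have endpoint $s\colon|\Delta^m|\to K$. A simplex of $Z_m$ consists of a simplex $\alpha$ of $\Delta^m$ and families of paths $\delta_0,\dots,\delta_q$, where $\delta_0$ starts at $\alpha$. Define $\xi\gamma$ by
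\[ (\alpha,\delta_0,\dots,\delta_q)\longmapsto\big(\beta(\gamma\alpha,s\delta_0),\,s\delta_1,\dots,s\delta_q\big). \]
The properties of $\xi$ follow from those of $\beta$.

Now $N\Pi K$ is an $\infty$-groupoid with components $\pi_0K$, so $Y_x$ is contractible. Thus $\xi$ is a map of fibrations with contractible total spaces that is an equivalence on fibers. Hence $\eta$ is an equivalence on all loop spaces.
\end{proof}

\begin{prop}\label{retract}
The map of bases $\St N$ is homotopic to the identity.
\end{prop}

\begin{proof}
We construct $A\leftarrow RA\to\St NA$. The objects of $RA$ are those of $A$. Let $R^{T,\Lambda}(x,y)$ be the simplicial space of pairs
\[ (\psi,a)\in(Y_x^f)^J\times\Map(\Sing T,A(x,y)) \]
such that $\psi$ is constant at $e_x$ on $\partial_0J$ and equals $\iota a$ on $\partial_1J$. Form $RA(x,y)$ from these as in Construction \ref{St}. The composite of pairs $(\psi_i,a_i)$ under $c$ has second coordinate $c(a_1,\dots,a_k)$. Its first coordinate is given on $J_{W_i}$ by the left action
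\[ (c_1,\dots,c_i)\,(a_1,\dots,a_{i-1},\psi_i\bar c_i), \]
where $c$ and the $a_j$ are pulled back along $J\to\Sing T$. Over $W_i\cap W_{i+1}$, both formulas give $\iota((c_1,\dots,c_i)(a_1,\dots,a_i))$. Associativity is checked region by region as before, and $R$ preserves products.

Projecting $\psi$ to $(NA)^f$ gives a strict functor $RA\to\St NA$. Restricting $a$ along $\Delta^m\to\Sing|\Delta^m|$ and evaluating on the diagonal gives a strict functor $RA\to A$.

For $\gamma\colon T\to K(x,y)$, take $a=\Sing\gamma$, and obtain $\psi$ by applying $\xi$ to
\[ I\times T\longrightarrow P_xK,\qquad (t,\tau)\longmapsto\gamma_\tau(\min(-,t)). \]
Stopping a composite path at a time $t$ in $W_i$ is the same as stopping its $i$th piece at time $\bar c_i(t)$ and acting by the earlier pieces. By Lemma \ref{paths}, we have therefore defined a strict functor $\eta\colon\Pi K\to R\Pi K$, and it is compatible with both projections.

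It remains to show that the projections are weak equivalences. On hom objects, it suffices to work with a fixed $T$ and a nonempty $\Lambda$. The pullbacks that define $R^{T,\Lambda}$ and $P^{T,\Lambda}$ are homotopy pullbacks, since restriction to $\partial_0J\amalg\partial_1J$ is a Reedy fibration. By Lemma \ref{contr}, the functor from $R^{T,\Lambda}(x,y)$ to the $\infty$-groupoid $\Map(\Sing T,A(x,y))\simeq A(x,y)$ has weakly contractible fibers. It therefore induces an equivalence on classifying spaces, that is, on diagonals.

By Lemma \ref{initial}, a functor $\sJ\to NA$ that starts at $x$ has a contractible space of lifts to the left fibration $Y_x$ that start at $e_x$. Since $\iota$ identifies $A(x,y)$ with the fiber over $y$, it follows that $R^{T,\Lambda}(x,y)\to P^{T,\Lambda}(x,y)$ is an equivalence. Finally, every component of $(NA)_0$ contains an object of $A$, so $RA\to\St NA$ is essentially surjective.
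\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $G=N\St$ is homotopic to the identity. After localization, $N$ has a left inverse by Proposition \ref{retract}. Simplicial categories are $L$-categories via $L\to*$, and on them $N$ is the completed nerve, so $N$ also has a right inverse by (b). Thus $G$ induces the identity of $\Cat_\infty$, up to equivalence.

The diagrams $y$ and $Gy$ are therefore equivalent, and by cofibrancy there is a map $\Gamma\to\Ex Gy$. By the Yoneda lemma, it defines a natural map $u\colon X\to(GX)^f$. This is a weak equivalence, because every endomorphism of the identity functor of $\Cat_\infty$ is invertible. Indeed, by naturality such an endomorphism is the identity on each $[p]$, and hence induces the identity on each $\Map([p],X)$.

We now have two natural maps $\Sing K\to(G\Sing K)^f$, namely $u$ and the one induced by $\eta$. By the Yoneda lemma again, they correspond to two maps of diagrams $\Gamma(p,m)\to\Ex G\Sing|\Delta^m|$. The target is levelwise a contractible Kan complex, so there is a homotopy $h$ between them. It makes $G'X=\{\Gamma,(\Ex GX)^{\Delta^1}\}$ into a map of bases. The required zigzag is
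\[ (\id,\id)\longrightarrow(G^f,u)\longleftarrow(G',h)\longrightarrow(G^f,\eta)\longleftarrow(G,\eta).\qedhere \]
\end{proof}

\section{Iterating the strictification}\label{iterate}

Let $\sD$ be a small category with an initial object $0$. If $\sV$ is a base, then so is $\sV^\sD$, with levelwise weak equivalences, constant $\Pi$, and $\pi X=\pi X(0)$. Call a full subcategory $\sM\subset\sSet^\sD$ \emph{good} if it contains the constant diagrams and is closed under finite products and weak equivalence. It is then a base, and its localization $\mathcal C$ is a full subcategory of the $\infty$-category of $\sD$-diagrams of spaces.

Let $\sM^+\subset\CSS^\sD$ consist of the diagrams $X$ with the following two properties. Each $X(0)\to X(d)$ is essentially surjective, and for all $x,y\in X(0)$ the diagram of mapping spaces $d\mapsto X(d)(x,y)$ lies in $\mathcal C$. This is a good subcategory of $\sSet^{\sD\times\Delta^{op}}$.

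\begin{prop}\label{step}
There is an equivalence of bases $L\sM\to\sM^+$. The localization of $\sM^+$ is the $\infty$-category of $\mathcal C$-enriched $\infty$-categories.
\end{prop}

\begin{proof}
Let $\sM'\subset(L\sSet)^\sD$ be defined by the same two properties. It is the inverse image of $\sM^+$ under $N$, and both are closed under weak equivalence. Applying Theorem \ref{main} levelwise thus gives an equivalence of bases $\sM'\to\sM^+$.

We can identify $L\sM$ with the subcategory of $\sM'$ in which every $A(0)\to A(d)$ is the identity on objects. For $A\in\sM'$, factor this functor as
\[ A(0)\longrightarrow\rho A(d)\longrightarrow A(d), \]
where the first arrow is the identity on objects and the second is an isomorphism on hom objects. Then $\rho\colon\sM'\to L\sM$ is a map of bases that restricts to the identity on $L\sM$. The natural map $\rho A\to A$ is a weak equivalence by essential surjectivity. The inclusion $L\sM\to\sM'$ is therefore an equivalence of bases.

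By \cite[\S7]{Haug}, $\infty$-categories enriched in $\sD$-diagrams of spaces are equivalent to $\sD$-diagrams of Segal spaces $X$ such that $X(d)_0$ is constant in $d$ and $X(0)$ is complete. Levelwise completion takes these to diagrams of $\infty$-categories in which each $X(0)\to X(d)$ is essentially surjective. It is an equivalence, and its inverse is again the factorization that pulls morphisms back to $X(0)_0$. Both functors preserve mapping spaces, so they restrict to the objects whose diagrams of mapping spaces lie in $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\sM_0=\sSet$ and $\sM_{n+1}=\sM_n^+$. By Lemma \ref{enrich}, Proposition \ref{step}, and induction, there are equivalences of bases $N_n\colon L^n\sSet\to\sM_n$. The localization of $\sM_n$ is the $\infty$-category $\Cat_{(\infty,n)}$ obtained from spaces by enriching $n$ times \cite{GH}. Since $\eta$ is a weak equivalence, $N_n\Pi K$ is the $\infty$-groupoid $K$. We define $|A|=N_nA$ for $A\in\Tr^L_n\subset L^n\sSet$.

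The functor $\pi_0\colon\sSet\to\Set$ and its right adjoint are maps of bases. They induce a reflection $L^n\pi_0$ of $L^n\sSet$ onto $\Tr_n^L$, and both the reflection and the inclusion preserve weak equivalences. The adjunction passes to localizations. It identifies $\Tr_n^L[W^{-1}]$ with the full subcategory of $\Cat_{(\infty,n)}$ in which the spaces of $n$-cells with given boundary are homotopy discrete, and this is $\Cat_{(n,n)}$. Since $\Pi_nK$ is the reflection of $\Pi K$, we have $|\Pi_nK|\simeq\tau_{\leq n}K$.

Finally, suppose that $A$ and $A'$ are based and that $|A|$ and $|A'|$ are equivalent as based objects. Choose an injective fibrant replacement $N_nA'\to X$. There is a weak equivalence $N_nA\to X$ that preserves the base point up to homotopy, and by homotopy extension we may take it to be based. A homotopy inverse to $N_n$ preserves terminal objects, as do all of the functors in its homotopies. Applying them gives a zigzag of based weak equivalences between $A$ and $A'$ in $L^n\sSet$. Applying $L^n\pi_0$ gives one in $\Tr^L_n$.
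\end{proof}

\end{document}
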